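# Dispersive Bounds on Form Factors with Sub-threshold Cuts

Claude

*Autonomous unpublished manuscript*

## Abstract

We extend the dispersive parameterization of Boyd, Grinstein and Lebed (BGL) to form factors with branch cuts below the pair-production threshold. Existing treatments of these cuts need an estimate of the size of the form factor, or of its discontinuity, in an unphysical region. We show that an upper bound on its phase suffices. The BGL expansion then holds with the same weighting function and the same unit bound on the coefficients, provided that the conformal variable $z$ is replaced by $\zeta=z(\gamma+z)/(1+\gamma z)$, where $\gamma$ is fixed by the lowest branch point. The Blaschke factor is built from the phase bound, and no limit is placed on resonance residues, widths or the discontinuity. We prove that the domain of the new variable cannot be enlarged, that the phase bound need only hold on average, and that some sub-threshold input is unavoidable. With a phase allowance of $\pi$ per $B_c$ resonance plus one additional $\pi$, the normalization and three parameters describe each $\bar B\to D^{(*)}$ form factor to better than 0.2%. Four parameters describe each $\Lambda_b\to\Lambda_c$ form factor to 0.7%.

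## I. Introduction

Exclusive determinations of $|V_{cb}|$ require hadronic form factors over the whole semileptonic region, while experiment and lattice QCD supply only finitely many numbers. One therefore needs a parameterization whose truncation error is known.

Dispersion relations provide one. BGL [1] expanded each $b\to c$ form factor in a conformal variable $z$, with coefficients obeying $\sum a_n^2\le1$. Adding heavy quark symmetry, they found that the normalization and one parameter describe each $\bar B\to D^{(*)}$ form factor to 3%; see also [2]. The derivation requires that the only singularities below the pair-production threshold be poles. No $b\to c$ form factor has this property. There are cuts from states such as $B_c\pi$ and $B_c\pi\pi$, and for baryons from the strongly coupled open-flavor meson pairs as well.

Three responses to this difficulty have appeared.

1. One can subtract the cut, using a modeled or calculated discontinuity [3–5].
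2. One can move the branch point of the conformal map and impose unitarity only on an arc of the circle [6,7]. This does not bound the truncation error [8,9].
3. One can add to the dispersion relation an integral $\Delta\chi$ of $|F|^2$ over the sub-threshold cut. This is the method of Gopal and Gubernari [8], developed in [9,10] and applied to $\Lambda_b\to\Lambda_c$ in [11].

The third is the present state of the art. However, $\Delta\chi$ is not fixed by the two-point function. It has been estimated from asymptotic scaling [8] or from resonance models [9].

The original method needed the positions of sub-threshold poles but not their residues. All three responses either lose control of the error or lose this independence of magnitudes. Here we keep both.

Our starting point is that a pole advances the phase of a form factor by $\pi$, while a real zero retards it. A list of poles is therefore an upper bound on the phase, and in that form the hypothesis still makes sense when there is a cut. We show that it implies a bound of exactly the BGL form. The BGL expansion is the special case in which the cut has zero length.

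Removing a *known* phase with an Omnès function [12] is a standard step in dispersive bounds for light mesons [13,14], and we borrow it. What is new, to our knowledge, is that a one-sided bound on an unknown phase controls the entire expansion. We do not derive the phase bound from QCD. Like the pole spectrum of [1], it is an input.

Sections II and III fix notation and recall the standard argument. Section IV introduces the phase bound and factorizes the form factor, and Sec. V derives the bounds on the coefficients. Section VI gives the truncation errors and shows that their rate of decrease is nearly optimal. Section VII compares our hypothesis with others, and Sec. VIII concludes.

## II. Form Factors

Consider $H_b\to H_c\ell\bar\nu$ with hadron masses $M$ and $m$ and momentum transfer $t$. Define

$$
t_\pm=(M\pm m)^2,\qquad y=\sqrt{t_+-t},\qquad y_-=2\sqrt{Mm},\qquad 1+w=\frac{y^2}{2Mm}. \tag{2.1}
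$$

The physical sheet is $\mathrm{Re}\,y>0$, and the semileptonic region is $0\le t\le t_-$.

We use the twelve helicity form factors defined in Sec. II of [1]. The properties we need are collected in Table 1. The factor $\Xi$ is chosen so that $\Xi F$ becomes the Isgur–Wise function in the heavy quark limit. It serves only as the unit in which we quote errors.

| Decay | $F$ | $J^P$ | $K$ | $a$ | $b$ | $c$ | $1/\Xi$ |
|---|---|---|---|---|---|---|---|
| $\bar B\to D$ | $f_+$ | $1^-$ | 48 | 3 | 3 | 2 | $(M+m)/(2\sqrt{Mm})$ |
| | $f_0$ | $0^+$ | 16 | 1 | 1 | 1 | $(M-m)\sqrt{Mm}\,(1+w)$ |
| $\bar B\to D^*$ | $f$ | $1^+$ | 24 | 1 | 1 | 1 | $\sqrt{Mm}\,(1+w)$ |
| | $\mathcal F_1$ | $1^+$ | 48 | 1 | 1 | 2 | $(M-m)\sqrt{Mm}\,(1+w)$ |
| | $g$ | $1^-$ | 96 | 3 | 3 | 1 | $1/\sqrt{Mm}$ |
| | $\mathcal F_2$ | $0^-$ | 64 | 3 | 3 | 1 | $(M+m)/\sqrt{Mm}$ |
| $\Lambda_b\to\Lambda_c$ | $F_0$ | $0^+$ | 8 | 3 | 1 | 1 | $M-m$ |
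| | $F_1$ | $1^-$ | 12 | 1 | 3 | 1 | $1$ |
| | $H_V$ | $1^-$ | 24 | 1 | 3 | 2 | $M+m$ |
| | $G_0$ | $0^-$ | 8 | 1 | 3 | 1 | $M+m$ |
| | $G_1$ | $1^+$ | 12 | 3 | 1 | 1 | $1$ |
| | $H_A$ | $1^+$ | 24 | 3 | 1 | 2 | $M-m$ |

*Table 1. Channel, weight parameters and normalization of each form factor, from [1].*

## III. Review of the Dispersive Approach

Let $\chi$ be the subtracted two-point function of the current at $q^2=0$ in a channel $J^P$. Positivity of its spectral function gives [1]

$$
\sum_iI[F_i]\le1,\qquad
I[F]=\frac{n_I}{K\pi^2\chi}\int_{t_+}^\infty dt\,\frac{(t-t_+)^{a/2}(t-t_-)^{b/2}}{t^{c+3}}\,|F(t)|^2 . \tag{3.1}
$$

The sum runs over the form factors in that channel, with $n_I=2$ for the mesons and $n_I=1$ for the baryons. This inequality holds whether or not there are cuts below $t_+$.

For a reference point $t_0$, with $y_0=\sqrt{t_+-t_0}$, set

$$
z(t;t_0)=\frac{y-y_0}{y+y_0},\qquad
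\phi(t;t_0)=\sqrt{\frac{n_I}{K\pi\chi}}\,\sqrt{\frac{y}{y_0}}\;\frac{(y+y_0)\,y^{a/2}(y+y_-)^{b/2}}{(y+\sqrt{t_+})^{c+3}} . \tag{3.2}
$$

Then $I[F]$ is the mean of $|\phi F|^2$ over the circle $|z|=1$.

Suppose that the only singularities in the disc are poles at points $t_p$. They are removed by $P_{\rm BGL}=\prod_pz(t;t_p)$, which has unit modulus on the circle. Parseval's identity then gives

$$
F=\frac{1}{P_{\rm BGL}\,\phi}\sum_{n\ge0}a_nz^n,\qquad \sum_n a_n^2=I[F]\le1 . \tag{3.3}
$$

We write $H^2$ for the space of power series with square-summable coefficients, and $\|\cdot\|$ for its norm.

A cut starting at $t_\Gamma<t_+$ lies inside the disc. The series then has radius of convergence less than one, so $\sum a_n^2$ diverges however weak the cut may be.

## IV. Parameterization Ingredients

Throughout, $t_-<t_\Gamma\le t_+$ and $t_0<t_\Gamma$. We make the following standard analyticity assumption.

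**(A)** $F$ is analytic in the plane cut along $[t_\Gamma,\infty)$, except for finitely many simple poles at known points $t_p\in(t_-,t_\Gamma)$. It is real on the real axis below $t_\Gamma$. It is continuous up to the edges of the cut except at finitely many points. Near those points and at infinity it grows at most like a power.

This allows poles on the cut, and real anomalous thresholds at or above $t_\Gamma$. It excludes complex anomalous thresholds.

### A. The phase below threshold

A complex zero near the cut can advance the phase by $\pi$ without weakening any bound. We therefore allow such zeros to be divided out first. With $u=\sqrt{t_\Gamma-t}$, write

$$
F=SG,\qquad S=\pm\prod_j\frac{u-u_j}{u+u_j^*}. \tag{4.1}
$$

The $u_j$ are any finite set of physical-sheet zeros of $F$, closed under conjugation and possibly empty. We have $|S|\le1$ in the cut plane and $|S|=1$ on the cut. Hence $G$ satisfies (A), and $I[G]=I[F]$.

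We require that, for some $\epsilon>0$, $G$ have no zeros and a bounded argument in the rectangle

$$
t_\Gamma-\epsilon<\mathrm{Re}\,t<t_+,\qquad 0<\mathrm{Im}\,t<\epsilon. \tag{4.2}
$$

This is only a regularity condition: neither $\epsilon$ nor the size of that bound enters any result. We choose the sign in (4.1) so that the argument vanishes on the real axis just below $t_\Gamma$. Its boundary value on the upper edge of the cut exists almost everywhere, and we call it $\delta(t)$. Our dynamical input is the following.

**(B)** A bounded function $\bar\delta$ is known such that $\delta(t)\le\bar\delta(t)$ for $t_\Gamma<t<t_+$.

Here are three situations in which (B) holds.

*Poles only.* If the discontinuity vanishes apart from poles, $\delta$ rises by $\pi$ at each pole and falls by $\pi$ at each real zero. Thus $\bar\delta=\pi\nu(t)$, where $\nu(t)$ counts the poles between $t_\Gamma$ and $t$.

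*Resonances of any width.* Let $F=E\,N(u)/D(u)$, where $N$ and $D$ are real polynomials and the roots of $D$ lie in $\mathrm{Re}\,u<0$. Let $E$ be real and analytic in $y$ along the whole sub-threshold segment, including its ends. Using (4.1), move every root of $N$ into $\mathrm{Re}\,u\le0$. On the upper edge, $u=-i\sqrt{t-t_\Gamma}$, so the argument of each linear factor of $N$ is nonincreasing in $t$. Real zeros of $E$ also lower the phase. Hence (B) holds with $\bar\delta=-\arg D$, measured from $t_\Gamma$. This depends on the resonance masses and widths, but not on the degree or coefficients of $N$.

*Few sign changes.* Suppose that $G$ is continuous and nonzero on the upper edge of $[t_\Gamma,t_+]$, and that $\mathrm{Im}\,G$ changes sign at most $\nu(t)$ times below $t$. If $\delta(t)$ exceeded $\pi[\nu(t)+1]$, the phase would have passed through the intervals $(j\pi,(j+1)\pi)$ for $j=0,\dots,\nu(t)+1$. That requires $\nu(t)+1$ sign changes. Therefore (B) holds with

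$$
\bar\delta(t)=\pi\,[1+\nu(t)] . \tag{4.3}
$$

If $\nu$ counts resonances, this permits one sign change after each resonance, with a discontinuity of any size.

### B. Removing the cut

Label points of the sub-threshold cut by $\kappa=\sqrt{t_+-t}$, which runs from $0$ to $\kappa_\Gamma=\sqrt{t_+-t_\Gamma}$. Define

$$
O_\delta(y)=\exp\left[\frac1\pi\int_0^{\kappa_\Gamma}d\kappa\,\delta(\kappa)\,g_\kappa(y)\right],\qquad
g_\kappa(y)=\frac1{y-\kappa}+\frac1{y+\kappa}. \tag{4.4}
$$

The property of the kernel on which everything rests is

$$
\mathrm{Re}\,g_\kappa(y)=\frac{2\,\mathrm{Re}\,y\;(|y|^2-\kappa^2)}{|y^2-\kappa^2|^2}. \tag{4.5}
$$

It shows at once that $|O_\delta|=1$ on the pair-production cut, where $\mathrm{Re}\,y=0$.

Let $P_0=\prod_{t_p<t_\Gamma}z(t;t_p)$. We claim that

$$
h\equiv\frac{P_0\,\phi\,G}{O_\delta}\in H^2\ \text{as a function of }z,\qquad \|h\|^2=I[F]. \tag{4.6}
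$$

We first show that $h$ has no sub-threshold cut. For $\mathrm{Im}\,t>0$, the function $\arg O_\delta$ is the Poisson integral, in the lower half $y$ plane, of the even extension of $\delta(\kappa)$. It is therefore bounded and has boundary value $\delta$ almost everywhere.

Consequently $\arg(G/O_\delta)$ is a bounded harmonic function in (4.2) whose boundary values vanish almost everywhere on the real side. It extends continuously to zero there. By Schwarz reflection, $G/O_\delta$ continues analytically through that side. Since $G$ and $O_\delta$ are real below $t_\Gamma$, the continuation agrees with their ratio in the lower half plane. Thus $h$ is analytic for all $\mathrm{Re}\,y>0$.

Next we check its growth. The function $O_\delta$ is continuous and nonzero at every boundary point other than $y=0$, including infinity. By (A), only $y=0$ needs attention. Put $y=|y|e^{i\psi}$. The kernel (4.5) changes sign only at $\kappa=|y|$, and its primitive is $\ln|(y+\kappa)/(y-\kappa)|$. Therefore

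$$
\int_0^\infty d\kappa\,|\mathrm{Re}\,g_\kappa(y)|=2\ln\cot\frac{|\psi|}{2}. \tag{4.7}
$$

It follows that near $y=0$

$$
\ln|h|\le C_1+C_2\ln\frac1{|y|}+C_3\ln\cot\frac{|\psi|}2 . \tag{4.8}
$$

For $|\psi|\ge\pi/4$ this is a power bound. For $|\psi|<\pi/4$, average the subharmonic function $\ln|h|$ over the disc of radius $|y|/2$ about $y$. The last term of (4.8) has a uniformly bounded average, so we again obtain a power bound.

Hence $h$ becomes bounded when multiplied by a polynomial in $z$ whose zeros lie on the unit circle. Such a function belongs to $H^2$ if its boundary values are square integrable, by Smirnov's theorem [15]. Since $|h|=|\phi F|$ on the circle, (4.6) follows.

### C. The generalized Blaschke factor

Equation (4.6) contains the unknown phase. We replace that phase by its bound and define the known function

$$
P=\frac{P_0}{O_{\bar\delta}} . \tag{4.9}
$$

An upward step of height $\pi$ in $\bar\delta$ at $t_s$ contributes the factor $z(t;t_s)$ to $P$. If $\nu$ counts the resonances on the cut, then $\bar\delta=\pi\nu$ gives $P=P_{\rm BGL}$, while (4.3) gives

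$$
P=z(t;t_\Gamma)\,P_{\rm BGL}. \tag{4.10}
$$

Combining (4.1), (4.6) and (4.9), we obtain

$$
P\phi F=S\,R\,h,\qquad
R=\exp\left[-\frac1\pi\int_0^{\kappa_\Gamma}d\kappa\,(\bar\delta-\delta)\,g_\kappa(y)\right]. \tag{4.11}
$$

## V. Bounding Parameterization Coefficients

### A. The new variable and the unitarity bound

By (B), the weight $\bar\delta-\delta$ in (4.11) is nonnegative. By (4.5), $\mathrm{Re}\,g_\kappa>0$ for every $\kappa\le\kappa_\Gamma$ in the domain

$$
\mathcal D=\{\,\mathrm{Re}\,y>0,\ |y|>\kappa_\Gamma\,\}. \tag{5.1}
$$

Hence $|SR|\le1$ on $\mathcal D$, whatever the actual phase may be. In the $t$ plane, $\mathcal D$ is the cut plane with the disc $|t-t_+|\le t_+-t_\Gamma$ removed.

Now consider

$$
Y=y-\frac{\kappa_\Gamma^2}{y}=\frac{t_\Gamma-t}{\sqrt{t_+-t}} . \tag{5.2}
$$

We have $\mathrm{Re}\,Y=(1-\kappa_\Gamma^2/|y|^2)\,\mathrm{Re}\,y$, and the two preimages of any $Y$ have product $-\kappa_\Gamma^2$. So $Y$ maps $\mathcal D$ one-to-one onto the right half plane. With $Y_0=Y(t_0)$ and $z=z(t;t_0)$, the variable

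$$
\zeta=\frac{Y-Y_0}{Y+Y_0}=z\,\frac{\gamma+z}{1+\gamma z},\qquad
\gamma=\frac{2t_+-t_\Gamma-t_0}{t_\Gamma-t_0}\ge1, \tag{5.3}
$$

maps $\mathcal D$ onto the unit disc.

The inverse function $z(\zeta)$ maps the unit disc into itself and fixes the origin. Littlewood's subordination theorem [15] states that composition with such a map does not increase the $H^2$ norm. Multiplication by $SR$ does not increase it either. Thus $P\phi F$, regarded as a function of $\zeta$, has norm at most $\|h\|$.

This proves our main result. **Every form factor satisfying (A) and (B) has the expansion**

$$
\boxed{\;F(t)=\frac1{P(t)\,\phi(t;t_0)}\sum_{n\ge0}\hat a_n\,\zeta^n,\qquad \sum_n\hat a_n^2\le I[F]\le1\;} \tag{5.4}
$$

**throughout $\mathcal D$, with real coefficients.** The weighting function is that of [1]. For $t_\Gamma=t_+$ we have $\gamma=1$ and $\zeta=z$, and we recover (3.3).

Summing over a channel gives $\sum_{i,n}\hat a_{in}^2\le1$, so additional hadronic states can be included just as in [1].

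Neither the constant nor the domain in (5.4) can be improved. Take $\bar\delta$ piecewise constant. The function $F=1/(P\phi)$ satisfies (A) and (B), and has $I[F]=1$ and $\hat a_0=1$.

Next take $S=h=1$ in (4.11), and let $\bar\delta-\delta$ be a tall, narrow step next to $\kappa=\kappa_\Gamma$. These functions are also admissible. Since $g_{\kappa_\Gamma}=2/Y$, shrinking the step at fixed area gives

$$
P\phi F\longrightarrow e^{-Ls},\qquad s=\frac{Y_0}{Y}=\frac{1-\zeta}{1+\zeta}, \tag{5.5}
$$

for any $L\ge0$, locally uniformly away from the cut. At every non-real point inside the removed disc, $\mathrm{Re}\,s<0$. The admissible form factors are therefore unbounded at each such point.

### B. Phase bounds that hold on average

Suppose that (B) may fail, and measure the excess by

$$
\lambda=\frac1\pi\int_0^{\kappa_\Gamma}d\kappa\,\max(\delta-\bar\delta,0)\,g_\kappa(y_0). \tag{5.6}
$$

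Separating the positive and negative parts of $\bar\delta-\delta$ in (4.11) gives

$$
P\phi F=H_0\exp\int\ell_\kappa\,d\mu(\kappa),\qquad \ell_\kappa=\frac{g_\kappa(y)}{g_\kappa(y_0)}. \tag{5.7}
$$

Here $\|H_0\|\le1$ in the variable $\zeta$, and $\mu$ is a positive measure of mass $\lambda$.

Each $\ell_\kappa$ has positive real part in the $\zeta$ disc and equals one at the origin. By Carathéodory's lemma its other Taylor coefficients are at most 2 in modulus. The coefficients of the exponential are thus bounded by those of $\exp[\lambda(1+\zeta)/(1-\zeta)]$. The Schwarz inequality gives

$$
|\hat a_n|\le\Big(\sum_{j=0}^ne_j^2\Big)^{1/2},\qquad \sum_je_j\zeta^j=\exp\left[\lambda\,\frac{1+\zeta}{1-\zeta}\right]. \tag{5.8}
$$

This bound grows more slowly than any exponential in $n$, so the geometric rate of convergence is unchanged. One may even take $\bar\delta=0$. An upper bound on the single number $\lambda$ is then all that is needed about the cut.

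### C. Weak cuts

If the cut is weak, one expects the original $z$ expansion to remain accurate at low order. This can now be quantified.

Take $S=\pm1$. Let $\delta_0$ be a staircase with upward steps of $\pi$ at the resonances included in $P_{\rm BGL}$, and any finite number of downward steps of $\pi$. Set

$$
\lambda'=\frac1\pi\int_0^{\kappa_\Gamma}d\kappa\,|\delta-\delta_0|\,g_\kappa(y_0). \tag{5.9}
$$

The function $P_{\rm BGL}O_{\delta_0}/P_0$ is a finite Blaschke product in $z$. By (4.6), $P_{\rm BGL}\phi F$ therefore has the form (5.7), now with $\|H_0\|\le1$ in the variable $z$ and with a signed measure of total variation $\lambda'$.

In terms of the Chebyshev polynomials $T_j$,

$$
\ell_\kappa=\frac{1-z^2}{1+2\gamma_\kappa z+z^2}=1+2\sum_{j\ge1}T_j(\gamma_\kappa)(-z)^j,\qquad
\gamma_\kappa=\frac{y_0^2+\kappa^2}{y_0^2-\kappa^2}\in[1,\gamma]. \tag{5.10}
$$

Each $T_j$ is positive and increasing on $[1,\gamma]$. Hence the BGL coefficients $a_n$ obey (5.8) with the generating function $\exp[\lambda'(1-z^2)/(1-2\gamma z+z^2)]$. In particular,

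$$
|a_2|\le e^{\lambda'}\left[1+4\lambda'^2\gamma^2+4\lambda'^2\,(2\gamma^2-1+\lambda'\gamma^2)^2\right]^{1/2}. \tag{5.11}
$$

This is the coefficient that sets the leading one-parameter truncation error in [1].

As an example, take $f_+$ with the $t_0$ of [1] and $\sqrt{t_\Gamma}=6.40$ GeV, so that $\gamma=1.60$. A weighted mean phase deviation of $5^\circ$ over the entire cut gives $\lambda'=0.029$ and $|a_2|\le1.07$. Such a cut loosens the unitarity bound on $a_2$ by less than 7%.

## VI. Truncation Errors

### A. General formula

We return to (A) and (B), with no assumption that the cut is weak. Choose $t_0$ so that $Y_0^2=Y(0)\,Y(t_-)$. The semileptonic region is then $-d\le\zeta\le d$, with zero recoil at $-d$ and

$$
d=\frac{\sqrt{Y(0)}-\sqrt{Y(t_-)}}{\sqrt{Y(0)}+\sqrt{Y(t_-)}} . \tag{6.1}
$$

As in [1], we build in the normalization and keep $Q$ free parameters:

$$
F^{\rm fit}=\frac1{P\phi}\left\{(P\phi F)\big|_{t_-}+\sum_{j=1}^Q\alpha_j\left[\zeta^j-(-d)^j\right]\right\}. \tag{6.2}
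$$

Put $n=Q+1$ and $d'=2d/[1+\cos(\pi/2n)]$. The lowest zero of the degree-$n$ Chebyshev polynomial of the interval $[d-2d',d]$ is exactly $-d$. We may therefore choose the $\alpha_j$ so that the braces in (6.2) interpolate $H=P\phi F$ at its zeros $\zeta_1,\dots,\zeta_n$.

The interpolation remainder is $H^{(n)}(\xi)\prod_j(\zeta-\zeta_j)/n!$ for some $|\xi|\le d$. The product is at most $2(d'/2)^n$ in modulus. From (5.4) and the Schwarz inequality,

$$
\frac{|H^{(n)}(\xi)|}{n!}\le D_n\equiv\left[\sum_{j\ge0}\binom{n+j}{n}^2d^{2j}\right]^{1/2}\le(1-d)^{-n-1}. \tag{6.3}
$$

Thus the truncation error obeys

$$
\mathcal T_Q\equiv\max_{0\le t\le t_-}\left|\Xi\,(F-F^{\rm fit})\right|
\le2AD_n\left[\frac d{1+\cos(\pi/2n)}\right]^n, \tag{6.4}
$$

where $A$ is any upper bound on $\Xi/(P\phi)$ in the semileptonic region. No higher-order terms have been dropped. Asymptotically, each new parameter multiplies this bound by at most $d/[2(1-d)]$.

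### B. The best possible rate

No other linear parameterization converges much faster. Take $\bar\delta$ piecewise constant. Let $w_n$ be the smallest worst-case uniform error on $[-d,d]$ that any $n$-dimensional linear space achieves for the admissible functions $P\phi F$. This number is unchanged if we pass to their closed, symmetric convex hull. By (5.5), that hull contains

$$
\int_0^\infty dL\,\sigma(L)\,e^{-Ls}\qquad\text{whenever}\qquad\int_0^\infty dL\,|\sigma(L)|\le1,\quad \sigma\ \text{real}. \tag{6.5}
$$

Fix $0<\eta<1$. Let $U$ be analytic, real on the real axis, and bounded by one in $\mathrm{Re}\,s>-\eta$. By the Paley–Wiener theorem, $U/(s+2)$ is the Laplace transform of a real function $\sigma$ with

$$
\int_0^\infty dL\,\sigma^2e^{2\eta L}\le\frac1{2\pi}\int_{-\infty}^\infty\frac{d\omega}{(2-\eta)^2+\omega^2}\le\frac12 . \tag{6.6}
$$

The Schwarz inequality gives $\int|\sigma|\,dL\le1/(2\sqrt\eta)$. Hence $2\sqrt\eta\,U/(s+2)$ belongs to the hull.

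Map $\mathrm{Re}\,s>-\eta$ onto the unit disc so that the semileptonic region becomes $[-d_\eta,d_\eta]$. Then $d_\eta\to d$ as $\eta\to0$. By Bernstein's inequality, a polynomial of degree $n$ bounded by one on this interval is bounded on the disc by $\rho_\eta^n$, where $\rho_\eta=(1+\sqrt{1+d_\eta^2})/d_\eta$.

Taking $U$ to be such a polynomial divided by $\rho_\eta^n$, we see that the hull contains a ball of radius $C_\eta\rho_\eta^{-n}$ in an $(n+1)$-dimensional subspace, with $C_\eta>0$ independent of $n$. No $n$-dimensional space approximates such a ball to better than its radius [16]. Letting $n\to\infty$ and then $\eta\to0$ gives

$$
\liminf_{n\to\infty}w_n^{1/n}\ge\frac d{1+\sqrt{1+d^2}} . \tag{6.7}
$$

For the decays considered here, the rate in (6.4) is within 6% of this limit.

### C. Numerical values

To ease comparison we use the two-loop susceptibilities of [1]:

- $\chi(1^-)=5.28\times10^{-4}\ \mathrm{GeV}^{-2}$ and $\chi(1^+)=3.07\times10^{-4}\ \mathrm{GeV}^{-2}$;
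- $\chi(0^+)=4.83\times10^{-3}$ and $\chi(0^-)=2.47\times10^{-2}$.

The last value follows from the analytic formula of [1]. The numerical coefficient printed there is too small by a factor of ten.

We also keep the $B_c$ masses of [17] as tabulated in [1]. In GeV they are:

- $1^-$: 6.337, 6.899, 7.012, 7.280, 7.350, 7.594, 7.646, 7.872;
- $1^+$: 6.730, 6.736, 7.135, 7.142, 7.470 (twice), 7.757 (twice);
- $0^+$: 6.700, 7.108, 7.470, 7.757;
- $0^-$: 6.264, 6.856, 7.244, 7.562, 7.844.

Only states below the relevant $\sqrt{t_+}$ are counted. The masses of $B$, $D$, $D^*$, $\Lambda_b$ and $\Lambda_c$ are taken as 5.280, 1.867, 2.008, 5.620 and 2.286 GeV. The $D^*$ is treated as stable.

We start the cut at $\sqrt{t_\Gamma}=6.40$ GeV, the $B_c\pi$ threshold for this spectrum, so that isospin-violating cuts are included. For $\bar B\to D$, $\bar B\to D^*$ and $\Lambda_b\to\Lambda_c$ respectively, this gives $d=0.0513$, $0.0476$ and $0.0546$. In all three cases $D_n<1.06$ for $n\le5$.

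We adopt the phase bound (4.3), so that $P$ is given by (4.10). To find $A$, note that $\phi(t;t_0)\ge\phi(t;t)$. In the semileptonic region,

$$
\frac{d\ln\phi(t;t)}{d\ln y}\ge1+\frac a2+\frac b4-\frac{c+3}2\ge-\frac34,\qquad
\frac{d\ln P}{d\ln y}\ge\frac{2\kappa_\Gamma y}{y^2-\kappa_\Gamma^2}>1. \tag{6.8}
$$

Moreover $\Xi$ does not increase with $y$. We may therefore evaluate everything at zero recoil and take $A=\Xi(t_-)/[P(t_-)\,\phi(t_-;t_-)]$. Table 2 follows by direct substitution in (6.4).

| $F$ | $P(t_-)$ | $A$ | $\mathcal T_2$ (%) | $\mathcal T_3$ (%) | $\mathcal T_4$ (%) |
|---|---|---|---|---|---|
| $f_+$ | 0.0352 | 247 | 1.1 | 0.026 | <0.001 |
| $f_0$ | 0.112 | 42.5 | 0.19 | 0.005 | <0.001 |
| $f$ | 0.0194 | 258 | 0.91 | 0.020 | <0.001 |
| $\mathcal F_1$ | 0.0194 | 1540 | 5.4 | 0.12 | 0.003 |
| $g$ | 0.0196 | 167 | 0.59 | 0.013 | <0.001 |
| $\mathcal F_2$ | 0.0289 | 87 | 0.30 | 0.007 | <0.001 |
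| $F_0$ | $5.94\times10^{-3}$ | 872 | 4.6 | 0.12 | 0.003 |
| $F_1$ | $1.75\times10^{-4}$ | $2.00\times10^4$ | – | 2.8 | 0.073 |
| $H_V$ | $1.75\times10^{-4}$ | $5.39\times10^4$ | – | 7.4 | 0.20 |
| $G_0$ | $1.83\times10^{-3}$ | 1350 | 7.2 | 0.19 | 0.005 |
| $G_1$ | $1.80\times10^{-4}$ | $2.95\times10^4$ | – | 4.1 | 0.11 |
| $H_A$ | $1.80\times10^{-4}$ | $1.89\times10^5$ | – | 26 | 0.69 |

*Table 2. Bounds (6.4) on the truncation error with sub-threshold cuts included, for the phase bound (4.3) and with $D_n$ replaced by 1.06. A dash marks a bound above 100%. No heavy quark symmetry relations are used.*

The number of parameters needed depends only weakly on the resonance count. Raising $\bar\delta$ by $\pi$ along the whole cut multiplies $A$ by $1/z(t_-;t_\Gamma)$, which is 3.1, 3.3 and 4.7 for the three decays. Each step to the right in Table 2 gains a factor of more than 37. One extra parameter therefore more than pays for an extra $2\pi$ of phase.

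## VII. Comparison with Other Treatments

One might hope to dispense with sub-threshold information altogether, as in the arc bounds of [6,7]. References [8,9] observed that those bounds leave part of the expansion uncontrolled. The functions (4.4) give a stronger statement: even exact knowledge of $|F|$ above $t_+$ says nothing about the shape of $F$ in the semileptonic region.

Let $F=O_\delta/(P_0\phi)$, where $\delta$ is any smooth real function supported inside $(0,\kappa_\Gamma)$. All these functions satisfy (A). They have the same modulus above $t_+$, with $I[F]=1$. The functions $\ln O_\delta$ form a linear space.

Suppose that a real measure $\tau$ on the semileptonic interval annihilates this space. Then

$$
\int\frac{2y\,d\tau(y)}{y^2-\kappa^2}=0\qquad\text{for }0<\kappa<\kappa_\Gamma . \tag{7.1}
$$

Expanding in $\kappa^2$ shows that $d\tau/y$ annihilates every polynomial in $1/y^2$. Hence $\tau=0$ by the Weierstrass theorem, and the space is dense by the Hahn–Banach theorem. Every positive continuous function on $[0,t_-]$ is thus a uniform limit of these form factors, however short the cut may be.

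Some additional hypothesis is therefore necessary. References [8–11] bound the modulus on the cut, whereas we bound the phase. The two hypotheses behave differently near a resonance.

A resonance of mass $m_r$, width $\Gamma$ and residue $r$ contributes about $\pi r^2/(m_r\Gamma)$ to $\int|F|^2dt$. This depends on the unknown residue and diverges in the narrow limit, which is the limit relevant to the low $B_c$ excitations. A pole of zero width can be cancelled by combining higher moments of the correlator [8], but the remaining integral must still be estimated. The same resonance adds at most $\pi$ to the phase, for every $r$ and $\Gamma$.

We do not claim that a modulus bound is never preferable. Where a reliable one exists, it gives analytic control in the whole cut plane and hence a faster asymptotic rate. Equation (5.4) applies where none is available, including cases in which $\Delta\chi$ is infinite.

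## VIII. Conclusions

The BGL parameterization survives sub-threshold branch cuts without any estimate of their strength. Given an upper bound on the phase, one keeps the weighting function and the unit bound on the coefficients, builds the Blaschke factor from the phase bound, and replaces $z$ by $z(\gamma+z)/(1+\gamma z)$. The constant and the domain are optimal, and the resulting rate of convergence is nearly so. A bound on one weighted integral of the phase is enough to preserve that rate.

The improvement lies in the hypotheses, and we have not reduced the one-parameter errors quoted in [1]. For weak cuts, (5.11) limits the change in the relevant coefficient bound to a few percent. For cuts of unrestricted size obeying (4.3), three parameters for the mesons and four for the baryons give sub-percent accuracy.

Two problems remain open. The phase bound is an input, and Watson's theorem does not fix it, because the pair-production channel is closed below $t_+$. Complex anomalous thresholds, such as those associated with the instability of the $D^*$, lie outside assumption (A).
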